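\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The 2D and 3D Smagorinsky model as a limit of stochastic
Navier--Stokes equations with Kolmogorov's law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Smagorinsky model in velocity form, in dimensions two and
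three, is the scaling limit of Navier--Stokes equations with an energy
preserving noise of transport type. The intensity of the noise follows the
Richardson--Kolmogorov law $\ell^{4/3}\eps^{1/3}$, where $\eps$ is the local
viscous dissipation of the solution. Smagorinsky's formula arises only in the
limit, because production and dissipation of small-scale energy reach a local
equilibrium. The molecular viscosity may tend to zero. In three dimensions the
classical symmetric stress comes from a noise corrected for its torque, and pure
transport noise gives an explicit variant.
\end{abstract}

\textbf{Keywords:} Smagorinsky model, large eddy simulation, transport noise,
scaling limit, local equilibrium, anomalous dissipation

\textbf{MSC (2020):} 60H15, 76D05, 76F65

\section{Introduction}

The scaling limit of Galeati \cite{Gal} gives a rigorous mechanism for
Boussinesq's turbulent viscosity. Small eddies are represented by a transport
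noise; when the noise moves to high frequencies, the randomness disappears and an
additional viscosity remains. This has been proved for the 2D vorticity equation
\cite{FGL21}, for scalars under inhomogeneous noise \cite{FGL22}, for the
Navier--Stokes equations in two and three dimensions \cite{FL21,Luo,Agr26}, and
for advecting fields which are not white in time \cite{DP,DH}. In these works the
limit viscosity does not depend on the solution. The closures of Large Eddy
Simulation are instead nonlinear \cite{BIL}. The basic one is due to Smagorinsky
\cite{Sma}:
\begin{equation}\label{smag}
\partial_tU+U\cdot\nabla U+\nabla p=\nu\Delta U+\dv(2\kappa\,DU),\qquad
\kappa=\ell^2\sqrt{2\,DU:DU},
\end{equation}
where $\dv U=0$, $DU$ is the symmetric gradient and $\ell>0$ is a length.

The first step towards such closures, and the starting point of this paper, is the
work of Flandoli, Luo and Luongo \cite{FLL}. From the noise
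$\sigma_k\cdot\nabla f(\omega)\circ dW^k$ they derive the 2D vorticity equation
with the additional term $\Delta g(\omega)$, where $g'=(f')^2/4$. Their result is
two dimensional, its eddy viscosity depends on the vorticity instead of the
strain, and the nonlinearity of the limit is put into the model through $f$. They
point out that the velocity equation presents difficulties for their techniques.

Here we derive \eqref{smag} itself, for $d=2,3$ and every initial datum of finite
energy. The stochastic model is
\begin{equation}\label{intro-sns}
du+(u\cdot\nabla u-\nu\Delta u)\,dt+\nabla dp
=-\sum_\alpha\xi_\alpha\cdot\nabla u\circ dW^\alpha .
\end{equation}
The divergence free fields $\xi_\alpha$ oscillate at frequency $N$ and have local
amplitude proportional to $\sqrt\kappa$, where
\begin{equation}\label{law}
\kappa=\ell^{4/3}\,\bar\eps^{\,1/3}
\end{equation}
and $\bar\eps$ is the viscous dissipation of the velocity fluctuations, averaged
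over a small space-time scale $\delta$. This is the law of Richardson \cite{Ric},
with the local averaging of Kolmogorov \cite{Kol}. The large-scale strain does not
enter \eqref{law}. Theorem \ref{main} states that, as $N\to\infty$ and
$\delta\to0$, the velocity converges in $L^\infty_tL^2_x$ to a solution of
\eqref{smag}, the intensity $\kappa$ converges to the Smagorinsky viscosity, and
$\bar\eps$ converges to the power $2\kappa|DU|^2$ of the eddy stress. The
viscosity $\nu$ may stay fixed or tend to zero. For $d=2$ this holds for
\eqref{intro-sns} as written. For $d=3$ it holds after an energy preserving
correction of the noise which makes the subgrid stress symmetric. Without the
correction we obtain an explicit variant of \eqref{smag} which also involves the
rotation rate.

The formal passage from \eqref{law} to \eqref{smag} goes back to Lilly \cite{Lil},
who assumed a local equilibrium between production and dissipation; see also the
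formal renormalization argument in \cite{YO}. Here the equilibrium is proved. The
closest rigorous statement that we know is Agresti's observation that, for
homogeneous noise, the \emph{total} viscous dissipation converges to that of the
limit equation, see \cite{Agr24} and \cite[Section 2.1]{Agr26}. We need a local
version, for an intensity that depends on the solution. When $\nu\to0$ we obtain
anomalous dissipation together with its local density; for earlier anomalous
dissipation results based on this scaling limit see \cite{HPZZ,Agr24}.

The replacement of the small eddies by a noise and the law \eqref{law} remain
modelling assumptions. The scales are separated: $1/N$ is much smaller than
$\delta$ and $\nu$, while $\ell$ is fixed. We give no rate of convergence, and for
zero limit viscosity we prove convergence to the set of weak solutions.

Section \ref{sec:heur} explains the model. Section \ref{sec:set} contains the
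statements and the estimates on the noise. Solutions are constructed in Section
\ref{sec:ex}, and the scaling limit is proved in Section \ref{sec:lim}.

\section{The heuristic idea}\label{sec:heur}

As in \cite[Section 2]{FLL}, advection by the small eddies is modelled by a
Stratonovich noise. The noise conserves energy. It moves energy from the large
scales $U$ to high frequencies at the rate $2\kappa|DU|^2$ per unit volume, which
is called the production.

The direct analogue of \cite{FLL} would be to make $\kappa$ a function of $Du$.
But $Du$ does not converge strongly: the energy taken from the large scales is
eventually dissipated, so the small scales contribute at order one to
$2\nu|Du|^2$. We let precisely this contribution $\eps$ drive the noise. The only
viscosity that can be formed from $\eps$ and $\ell$ is \eqref{law}. If energy is
dissipated where and when it is produced, then
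\[
\eps=2\kappa|DU|^2,\qquad\text{hence}\qquad \kappa^3=2\ell^4\kappa|DU|^2,
\]
and the positive root is the Smagorinsky viscosity.

Three things have to be proved. First, the equilibrium must hold in spite of the
pressure and of possible singularities in three dimensions. We obtain one
inequality from a truncated local energy balance for the high frequencies
(Proposition \ref{prop:eq}); the total energy balance supplies the other. Second,
the root $\kappa=0$ must be excluded. This follows by testing with the power
$-1/3$ of the averaged dissipation (Lemma \ref{lem:key}). Third, we must identify
the limit of $\kappa Du$ when both factors are only known to converge weakly. For
this we use the case of equality in Young's inequality, a variational form of the
monotonicity method in the spirit of \cite{BE}.

Dimension three has a further feature. A transport wave with unit direction $n$
and unit polarization $a\perp n$, acting on a large-scale gradient $M$, produces
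energy proportionally to $|(I-n\otimes n)Ma|^2$. For a rigid rotation
$Mx=\omega\times x$ this equals $(\omega\cdot n)^2$. So no fixed distribution of
such waves gives a production that depends on the strain alone. The reason is that
the momentum flux $u\otimes\xi_\alpha$ is not symmetric, whereas a Reynolds stress
is. We therefore allow a correction which removes the antisymmetric part of this
flux on the resolved scales, together with the adjoint term needed to conserve
energy.

\section{Functional Setting and Main Results}\label{sec:set}

Let $d\in\{2,3\}$ and $\T^d=(\mathbb R/2\pi\mathbb Z)^d$, with Lebesgue measure
normalized to one. We write $\int$ for the integral over $\T^d$ and $\iint$ for
the integral over $(0,T)\times\T^d$. The norm and product of $L^2(\T^d)$ are
$\|\cdot\|$ and $\la\cdot,\cdot\ra$, and $\|\cdot\|_p$ is the norm of $L^p(\T^d)$.
Let $H$ be the space of divergence free $L^2$ fields with zero mean, and
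$V=H\cap H^1$. The projection $\Pi$ onto $H$ has symbol
$\Pi_k=I-k\otimes k/|k|^2$, with $\Pi_0=0$, and $\pi_m$ is the projection onto the
frequencies $|k|\le m$. The symmetric and antisymmetric parts of a matrix $M$ are
$M^s$ and $M^a$. We set $(\nabla u)_{ij}=\partial_ju_i$, $Du=(\nabla u)^s$,
$Au=(\nabla u)^a$, and take divergences of matrices along rows. On $V$ one has
$2\|Du\|^2=\|\nabla u\|^2\ge\|u\|^2$.

We fix $T,\ell>0$, $u_0\in H$ and $\lambda\in\{0,1\}$. The parameters of the model
are $N\in\mathbb N$, $\delta\in(0,1]$, $\nu>0$ and $\eta\in[0,1]$. Let
$G=\ee^{\delta^2\Delta}$, $J=\ee^{\eta^2\Delta}$ and $u'=u-Gu$. The dissipation of
the fluctuations and its average $\bar\eps$ are defined by
\begin{equation}\label{eps}
\eps=2\nu|Du'|^2,\qquad
y_t=\delta+\frac1\delta\int_0^t\ee^{-(t-s)/\delta}G\eps_s\,ds,\qquad
\bar\eps=Gy .
\end{equation}
Thus $\delta\partial_ty+y=\delta+G\eps$ and $y_0=\delta$. We define $\kappa$ by
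\eqref{law} and put $\chi=\sqrt\kappa$.

Let $\mathcal K_N=\{k\in\mathbb Z^d:N\le|k|\le2N\}$, let $(a_{k,l})_{l\le d-1}$ be
an orthonormal basis of $k^\perp$, and let $\theta^2=c_d/|\mathcal K_N|$ with
$c_2=16$, $c_3=60/7$. Set
\begin{equation}\label{xi}
\xi_{k,l}=\theta\,\ee^{\ii k\cdot x}\Big(\chi\,a_{k,l}
+\frac{(k\cdot\nabla\chi)a_{k,l}-(a_{k,l}\cdot\nabla\chi)k}{\ii|k|^2}\Big).
\end{equation}
This field is divergence free, since it is the divergence of the antisymmetric
matrix
$\theta\chi\ee^{\ii k\cdot x}(a_{k,l}\otimes k-k\otimes a_{k,l})/(\ii|k|^2)$. The
finite family $(\xi_\alpha)$ consists of the real and imaginary parts of all the
$\xi_{k,l}$. The noise operators are
\[
B_\alpha u=\Pi(\xi_\alpha\cdot\nabla u)-\lambda(C_\alpha-C_\alpha^*)u,
\qquad C_\alpha u=\Pi\big((AGu)\xi_\alpha\big),
\]
where $C_\alpha^*u=-G\Pi\dv(u\otimes\xi_\alpha)^a$ is the adjoint of $C_\alpha$ in
$H$. They are skew-symmetric on $V$. The choice $\lambda=0$ is pure transport
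noise, and $\lambda=1$ includes the correction of Section \ref{sec:heur}. We study
\begin{equation}\label{sns}
du+\Pi(Ju\cdot\nabla u)\,dt=\nu\Delta u\,dt-\sum_\alpha B_\alpha u\circ dW^\alpha,
\qquad u|_{t=0}=u_0 .
\end{equation}
For $\eta=0$ the nonlinearity is that of Navier--Stokes, and for $\eta>0$ it is
Leray's regularization. The coefficient $\chi$ has finite variation in time, so it
does not contribute to the It\^o--Stratonovich corrector.

\begin{definition}\label{def:weak}
Let $\eta>0$ or $d=2$. A \emph{weak solution} of \eqref{sns} consists of a
filtered probability space, independent Brownian motions $W^\alpha$ and an adapted
process $u$ with paths in $C([0,T];H)\cap L^2(0,T;V)$ such that, for all
$\psi\in V$, a.s.\ for all $t$,
\begin{equation}\label{weak}
\begin{split}
\la u_t-u_0,\psi\ra={}&-\int_0^t\Big(\nu\la\nabla u,\nabla\psi\ra
+\la Ju\cdot\nabla u,\psi\ra
+\frac12\sum_\alpha\la B_\alpha u,B_\alpha\psi\ra\Big)ds\\
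&-\sum_\alpha\int_0^t\la B_\alpha u,\psi\ra\,dW^\alpha .
\end{split}
\end{equation}
\end{definition}

In these cases the drift belongs to $L^2(0,T;V')$. It\^o's formula for $\|u\|^2$
\cite[Theorem 4.2.5]{LR}, after localization, and skew-symmetry give the pathwise
identity
\begin{equation}\label{energy}
\frac12\|u_t\|^2+\nu\int_0^t\|\nabla u\|^2ds=\frac12\|u_0\|^2 .
\end{equation}
The symbol of $G$ takes values in $[0,1]$, so that
\begin{equation}\label{split}
\int\eps+\nu\|\nabla Gu\|^2\le\nu\|\nabla u\|^2 .
\end{equation}

For $d=3$ and $\eta=0$ singularities may dissipate energy as well (cf.\
\cite{DR}), and this must be counted in $\eps$. Let
$\mathcal X=C([0,T];H^{-1})\cap L^2(0,T;H)$. Let $\mathfrak M$ be the compact
metrizable space of nonnegative measures on $[0,T]\times\T^d$ of mass at most
$\frac12\|u_0\|^2$, with the weak topology. The formulas for $y$, $\bar\eps$ and
$\kappa$ make sense for every $\eps\in\mathfrak M$.

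\begin{definition}
Let $d=3$ and $\eta=0$. A \emph{Leray solution} of \eqref{sns} is a random pair
$(u,\eps)$ which is a limit in law, in $\mathcal X\times\mathfrak M$, of weak
solutions with $\eta\downarrow0$ and the same $N,\delta,\nu$.
\end{definition}

\begin{theorem}\label{thm:ex}
Weak solutions exist if $\eta>0$ or $d=2$, and Leray solutions exist if $\eta=0$
and $d=3$. Every Leray solution can be realized on a filtered space on which
\eqref{weak} holds for all smooth $\psi\in H$, with $J=I$ and with $\kappa$
computed from the measure $\eps$. Almost surely, $u\in L^2(0,T;V)$ is weakly
continuous in $H$,
\begin{equation}\label{mono}
\|u_t\|\le\|u_s\|\quad\text{for $s=0$ and for a.e.\ $s$, and all $t\ge s$,}
\end{equation}
and $\eps\ge2\nu|Du'|^2$, with equality whenever \eqref{energy} holds at $t=T$.
\end{theorem}

We turn to the limit equation. Put $\beta=0$ if $d=2$ and $\beta=5/7$ if $d=3$,
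and let
\[
\cS U=\sqrt2\,\big(DU+(1-\lambda)\sqrt\beta\,AU\big).
\]
For $\nu_*\ge0$ consider, with $\dv U=0$ and $U|_{t=0}=u_0$,
\begin{equation}\label{limit}
\partial_tU+U\cdot\nabla U+\nabla p=\nu_*\Delta U
+\dv\Big(2\ell^2|\cS U|\big(DU+(1-\lambda)\beta AU\big)\Big).
\end{equation}

\begin{remark}
If $d=2$, or if $d=3$ and $\lambda=1$, then $\cS U=\sqrt2\,DU$ and \eqref{limit}
is exactly the Smagorinsky model \eqref{smag}. For pure transport noise in three
dimensions, $|\cS U|^2=2|DU|^2+\frac{10}7|AU|^2$.
\end{remark}

\begin{definition}
We denote by $\mathcal U$ the set of weak solutions of \eqref{limit}, that is, of
$U\in C([0,T];H)\cap L^3(0,T;W^{1,3})$ such that, for all smooth $\psi\in H$ and
all $t$,
\begin{equation}\label{limweak}
\la U_t-u_0,\psi\ra=\int_0^t\Big(\nu_*\la U,\Delta\psi\ra
+\la U,U\cdot\nabla\psi\ra-\la\Sigma,\cS\psi\ra\Big)ds
\end{equation}
with $\Sigma=\ell^2|\cS U|\,\cS U$.
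\end{definition}

\begin{theorem}\label{main}
There is an absolute constant $\rho>0$ with the following property. Let
\[
N_n\to\infty,\quad\delta_n\to0,\quad\eta_n\to0,\quad
\nu_n\to\nu_*\in[0,\infty),\qquad\delta_n\nu_n\ge N_n^{-\rho},
\]
where $\eta_n=0$ is allowed. Let $u^n$ be any weak or Leray solution of
\eqref{sns} with these parameters. Then, in probability,
\[
\inf_{U\in\mathcal U}\Big(\sup_{t\le T}\|u^n_t-U_t\|
+\iint\big|\kappa^n-\ell^2|\cS U|\big|^3
+\iint\big|\bar\eps^{\,n}-\ell^2|\cS U|^3\big|\Big)\longrightarrow0 .
\]
If $\nu_*>0$, the set $\mathcal U$ has exactly one element.
\end{theorem}

\subsection{Preparatory results}

From now on $\Lambda$ denotes a deterministic quantity of the form
$C(\delta\nu)^{-b}$, which may change from line to line. The exponent $b$ is an
absolute constant. The constant $C$ depends only on $d,T,\ell,\|u_0\|$, an upper
bound for $\nu$, and the fixed test functions that appear. In particular $\Lambda$
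does not depend on $N$ or $\eta$.

\begin{lemma}\label{lem:y}
If $\eps\in\mathfrak M$, then $y\ge\delta$ and
$\|y_t\|_{C^j}\le C_j\delta^{-j-4}$ for all $j$ and $t$. In particular
$\|\kappa_t\|_{C^3}+\|\chi_t\|_{C^3}\le\Lambda$. If $\eps$ is a function, then
$\int_0^T\|\partial_ty\|_\infty dt\le\Lambda$ and
\begin{equation}\label{ymass}
\delta\int(y_T-\delta)+\iint y=\delta T+\iint\eps .
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $G$ is positive, has integral one and has $C^j$ norm at most
$C_j\delta^{-j-d}$. Insert this in \eqref{eps} and in
$\delta\partial_ty+y=\delta+G\eps$, and integrate the latter equation to get
\eqref{ymass}.
\end{proof}

\begin{lemma}\label{lem:comm}
Let $g\in C^3(\T^d)$, $k\ne0$, and let $S$ be a scalar Fourier multiplier whose
symbol has Lipschitz constant $L$. Then
\begin{gather}
\|[\Pi,g]f\|_{H^1}\le C\|g\|_{C^3}\|f\|,\qquad
\|[\Pi,g]f\|\le C\|g\|_{C^3}\|f\|_{H^{-1}},\label{c1}\\
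\|\Pi(\ee^{\ii k\cdot x}f)-\ee^{\ii k\cdot x}\Pi_kf\|
\le C|k|^{-1}\|\nabla f\|,\label{c2}\\
\|[S,g]f\|\le CL\|g\|_{C^3}\|f\| .\label{c3}
\end{gather}
\end{lemma}

\begin{proof}
For all $k,j\in\mathbb Z^d$ we have
$(1+|k|+|k+j|)\,|\Pi_{k+j}-\Pi_k|\le C|j|$. This gives \eqref{c2} by Parseval's
identity. Since $\sum_j|j||\hat g(j)|\le C\|g\|_{C^3}$ for $d\le3$, the bounds
\eqref{c1} and \eqref{c3} follow from Young's convolution inequality in Fourier
variables.
\end{proof}

The next lemma describes the noise. Its part (c) extends to variable amplitudes
the computations of the corrector in \cite{FL21,Luo}. Let
\[
\cD u=\sqrt2\,\big(Du+\sqrt\beta\,A(u-\lambda Gu)\big).
\]

\begin{lemma}\label{lem:noise}
Let $\eps\in\mathfrak M$, $\|\phi\|_{C^3}\le\Lambda$ and $\Phi u=\Pi(\phi u)$. At
every time, for $u\in V$, $\psi\in V\cap C^1$, $v\in V\cap H^2$ and $m\ge1$:
\begin{itemize}
\item[(a)] $\sum_\alpha\|B_\alpha u\|^2\le\Lambda\|\nabla u\|^2$ and
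$\sum_\alpha\|[\Phi,B_\alpha]u\|^2\le\Lambda\|u\|^2$;
\item[(b)] $\sum_\alpha\la B_\alpha u,\psi\ra^2\le\Lambda
N^{-d}\|u\|^2\|\nabla\psi\|_\infty^2$ and
$\sum_\alpha\|\pi_mB_\alpha u\|^2\le\Lambda(m/N)^d\|\nabla u\|^2$;
\item[(c)] $\big|\frac12\sum_\alpha\la\phi B_\alpha v,B_\alpha u\ra
-\int\phi\kappa\,\cD v:\cD u\big|\le\Lambda N^{-1}\|v\|_{H^2}\|\nabla u\|$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:y}, $\sum_\alpha\|\xi_\alpha\|_\infty^2\le\Lambda$, and so
$\sum_\alpha\|C_\alpha\|_{H\to H}^2\le\Lambda$. The first bound follows. For the
second it remains to consider $T_\alpha=\Pi\,\xi_\alpha\cdot\nabla$, and we apply
\eqref{c1} to the identity
\[
[\Phi,T_\alpha]u=-\Pi\big((\xi_\alpha\cdot\nabla\phi)u\big)
+\Pi[\phi,\Pi]\dv(u\otimes\xi_\alpha)
-\Pi\big(\xi_\alpha\cdot\nabla[\Pi,\phi]u\big).
\]

(b) The integral $\int\xi_{k,l}\cdot f$ is $\theta$ times a combination, with
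bounded coefficients, of the Fourier coefficients at $-k$ of $\chi f$ and
$f\otimes\nabla\chi$. By Bessel's inequality, for complex valued $f$,
\begin{equation}\label{bessel}
\sum_\alpha\Big|\int\xi_\alpha\cdot f\Big|^2\le\Lambda N^{-d}\|f\|^2 .
\end{equation}
Apply this to each Fourier coefficient of $u\otimes\xi_\alpha$ and use
$\sum_j|j|^2\ee^{-2\delta^2|j|^2}\le\Lambda$. We obtain
\begin{equation}\label{Cstar}
\sum_\alpha\|C_\alpha^*u\|^2\le\Lambda N^{-d}\|u\|^2 .
\end{equation}
With the traceless matrix $\cL u=\nabla u-\lambda AGu$ we can write
\begin{equation}\label{Bform}
B_\alpha u=\Pi\big((\cL u)\xi_\alpha\big)+\lambda C_\alpha^*u .
\end{equation}
The first bound in (b) follows from
$\la B_\alpha u,\psi\ra=-\la u,B_\alpha\psi\ra$, \eqref{Cstar}, and \eqref{bessel}
with $f=(\cL\psi)^Tu$. The second follows from \eqref{Cstar} and from
\eqref{bessel} applied to the $O(m^d)$ Fourier coefficients of
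$(\cL u)\xi_\alpha$ with $|j|\le m$.

(c) Within the allowed error we may drop $C_\alpha^*$ in \eqref{Bform}, by
\eqref{Cstar}, and the term with $\nabla\chi$ in \eqref{xi}. We are left with the
real part of
\[
\frac{\theta^2}2\sum_{k,l}\Big\la\Pi\Big(\phi\,
\Pi\big(\ee^{\ii k\cdot x}\chi(\cL v)a_{k,l}\big)\Big),\,
\ee^{\ii k\cdot x}\chi(\cL u)a_{k,l}\Big\ra ,
\]
where the product is Hermitian. By \eqref{c2}, used twice, the first entry equals
$\ee^{\ii k\cdot x}\phi\chi\Pi_k(\cL v)a_{k,l}$ up to
$\Lambda N^{-1}\|v\|_{H^2}$ in $L^2$. Since $\sum_la_{k,l}\otimes a_{k,l}=\Pi_k$,
the main term is
\[
\frac{c_d}2\int\phi\kappa\,\Big(\frac1{|\mathcal K_N|}\sum_{k\in\mathcal K_N}
\Pi_k(\cL v)\Pi_k\Big):\cL u .
\]
The average over $\mathcal K_N$ is a Riemann sum of a Lipschitz function of
$k/N$, so it differs from the average over the unit sphere by
$O(N^{-1}|\cL v|)$. For a traceless matrix $M$, the second and fourth moments of
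the sphere show that the average of $(I-n\otimes n)M(I-n\otimes n)$ is
\[
\Big(1-\frac2d\Big)M+\frac{2M^s}{d(d+2)}=\frac4{c_d}\,(M^s+\beta M^a).
\]
Finally $2\big((\cL v)^s+\beta(\cL v)^a\big):\cL u=\cD v:\cD u$.
\end{proof}

We also use two standard facts. By \cite{Sim}, a set which is bounded in
$L^\infty(0,T;H)\cap L^2(0,T;V)\cap C^{1/8}([0,T];H^{-3})$ is relatively compact
in $\mathcal X$. By \cite[Lemma 2.1]{DGT}, if Brownian motions $W^j$ converge
uniformly to $W$ and adapted integrands $g^j$ converge to an adapted $g$ in
$L^2(0,T)$, both in probability, then $\int_0^\cdot g^jdW^j\to\int_0^\cdot g\,dW$
in $L^2(0,T)$ in probability.

\section{Existence of solutions}\label{sec:ex}

In this section $N,\delta,\nu$ are fixed and constants may depend on them.

\subsection{Galerkin Approximation}

We look for $u\in\pi_mH$, with initial datum $\pi_mu_0$, such that
\[
du=\pi_m\Big(\nu\Delta u-\Pi(Ju\cdot\nabla u)
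+\frac12\sum_\alpha B_\alpha\pi_mB_\alpha u\Big)dt
-\sum_\alpha\pi_mB_\alpha u\,dW^\alpha .
\]
Then $y$ is a trigonometric polynomial with frequencies $|k|\le2m$. The pair
$(u,y)$ solves a finite dimensional stochastic equation whose coefficients are
locally Lipschitz on $\{\min y>0\}$. Since $\pi_mB_\alpha$ is skew-symmetric on
$\pi_mH$, identity \eqref{energy} holds with $\pi_mu_0$ in place of $u_0$. By
\eqref{split} and Lemma \ref{lem:y}, $y$ stays bounded and $y\ge\delta$. Hence the
solution is global.

\begin{lemma}\label{lem:tight}
The laws of $(u,\eps)$, for all Galerkin solutions and all weak solutions, with
any $m$ and $\eta$, form a tight family on $\mathcal X\times\mathfrak M$.
\end{lemma}

\begin{proof}
By the energy identity and Lemma \ref{lem:y}, the drift and the finitely many
diffusion coefficients are bounded in $H^{-3}$ by a deterministic constant
independent of $m$ and $\eta$. The Burkholder--Davis--Gundy inequality gives
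$\E\|u_t-u_s\|_{H^{-3}}^4\le C|t-s|^2$. By Kolmogorov's criterion $u$ is bounded
in $L^4(\Omega;C^{1/8}([0,T];H^{-3}))$. We conclude by the energy identity, the
compactness result above and the compactness of $\mathfrak M$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Let $u^j$ be Galerkin solutions with $m\to\infty$ and $\eta$ fixed, or weak
solutions with $\eta\downarrow0$. By Lemma \ref{lem:tight} and Skorokhod's theorem
we may assume, along a subsequence, that $(u^j,\eps^j,W^j)\to(u,\eps,W)$ almost
surely. By the energy bound, $u^j\rightharpoonup u$ in $L^2(0,T;V)$ and
$u^j_t\rightharpoonup u_t$ in $H$ for every $t$. Lower semicontinuity gives
$\eps\ge2\nu|Du'|^2$. Along a further subsequence $\|u^j_s\|\to\|u_s\|$ for
$s=0$ and for a.e.\ $s$, which gives \eqref{mono}.

If $t$ is not an atom of the time marginal of $\eps$, then $y^j_t\to y_t$ in
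$C^\infty(\T^d)$. The same is therefore true of the fields $\xi^j_\alpha$, with
bounds uniform in $j$ and $t$. For a trigonometric polynomial $\psi$ we move all
derivatives and noise operators in the equation onto $\psi$. Every integrand then
converges in $L^2(0,T)$. Independence of the increments of $W^j$ from the past is
preserved in the limit, so $W$ is a Brownian motion for the filtration generated
by $(u,y,W)$. The stochastic integrals converge by \cite[Lemma 2.1]{DGT}. We
obtain \eqref{weak} for a.e.\ $t$, then for all $t$ by continuity, and for all
smooth $\psi$ by density. Here $\kappa$ is computed from $\eps$.

If \eqref{energy} holds for $u$ at time $T$, then
\[
\limsup_j\,\nu\int_0^T\|\nabla u^j\|^2dt\le\frac12\|u_0\|^2-\frac12\|u_T\|^2
=\nu\int_0^T\|\nabla u\|^2dt .
\]
Thus $u^j\to u$ strongly in $L^2(0,T;V)$ and $\eps=2\nu|Du'|^2$. When $\eta>0$ or
$d=2$ the limit equation holds in $V'$ with drift in $L^2(0,T;V')$, so
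\cite[Theorem 4.2.5]{LR} gives $u\in C([0,T];H)$ and \eqref{energy}. In these
cases the Galerkin limit is a weak solution. The limits as $\eta\downarrow0$ are
the Leray solutions.
\end{proof}

\section{Scaling limit}\label{sec:lim}

Until the proof of Theorem \ref{main} we consider weak solutions in the sense of
Definition \ref{def:weak}. All estimates are uniform in $\eta$. We shall often use
the consequence $\int_0^T\|\nabla u\|^2dt\le\Lambda$ of \eqref{energy}.

\subsection{Local equilibrium}

Let $K=\sqrt N$ and $\vartheta(s)=\frac\pi2\min\{1,(s-1)_+\}$. Let $R$ and $Q$ be
the multipliers with symbols $\cos\vartheta(|k|/K)$ and $\sin\vartheta(|k|/K)$,
and let $P=I-Q$. Then $R^2+Q^2=I$, and the symbols have Lipschitz constant at most
$2/K$. Moreover $P$ and $R$ vanish for $|k|\ge2K$, while $Q$ and $I-R$ vanish for
$|k|\le K$. We introduce a set of good times and the corresponding strain:
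\[
\mathcal T=\{t\in[0,T]:\|Qu_t\|^2\le K^{-3/2}\},\qquad
X=\mathbf 1_{\mathcal T}\,R\cD u .
\]
Since $\|Qu\|\le K^{-1}\|\nabla u\|$, Chebyshev's inequality gives
\begin{equation}\label{bad}
\big|[0,T]\setminus\mathcal T\big|\le\Lambda K^{-1/2}.
\end{equation}
For any matrix field $\Psi$, the bound
$\|(I-R)\Psi\|\le K^{-1}\|\Psi\|_{H^1}$, \eqref{bad} and the Cauchy--Schwarz
inequality in time yield
\begin{equation}\label{XD}
\int_0^T|\la\cD u-X,\Psi\ra|\,dt\le\Lambda K^{-1/4}\sup_t\|\Psi_t\|_{H^1}.
\end{equation}

\begin{lemma}\label{lem:R1}
For smooth $\psi\in H$ let
\[
\mathcal R_1(\psi)=\sup_{t\le T}\Big|\la u_t-u_0,\psi\ra
-\int_0^t\big(\nu\la u,\Delta\psi\ra+\la u,Ju\cdot\nabla\psi\ra
-\la\kappa X,\cD\psi\ra\big)ds\Big| .
\]
Then $\E\mathcal R_1(\psi)\le\Lambda N^{-1/8}$.
\end{lemma}

\begin{proof}
In \eqref{weak}, apply Lemma \ref{lem:noise}(c) with $\phi=1$ to the corrector,
and then \eqref{XD} with $\Psi=\kappa\cD\psi$. By Lemma \ref{lem:noise}(b) and
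Doob's inequality, the supremum of the stochastic integral has expectation at most
$\Lambda N^{-d/2}$.
\end{proof}

We call an adapted scalar field $\phi$ \emph{admissible} if it is absolutely
continuous in time and, for some $\Lambda_0$ of the same form as $\Lambda$,
\[
\phi\ge\Lambda_0^{-1},\qquad\sup_t\|\phi_t\|_{C^3}\le\Lambda_0,\qquad
\int_0^T\|\partial_t\phi\|_\infty dt\le\Lambda_0 .
\]
The next proposition says that the dissipation is locally at least the production.

\begin{proposition}\label{prop:eq}
If $\phi$ is admissible and
$\mathcal R_2(\phi)=\big(\iint\phi\,(\kappa|X|^2-\eps)\big)_+$, then
$\E\mathcal R_2(\phi)\le\Lambda N^{-1/8}$.
\end{proposition}

\begin{proof}
With $\Phi$ as in Lemma \ref{lem:noise}, put
\[
v=Pu,\quad w=Qu,\quad r=[\Pi,\phi]w,\quad z_0=P\Phi w,\quad
z=Q\Phi w=\phi w+r-z_0 .
\]
The fields $v$ and $z_0$ have frequencies at most $2K$. By \eqref{c1} and
Bernstein's inequalities,
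\begin{equation}\label{basic}
\begin{gathered}
\|w\|\le K^{-1}\|\nabla u\|,\qquad
\|z\|+\|z_0\|+\|r\|_{H^1}\le\Lambda\|w\|,\\
\|v\|_{H^2}+\|z_0\|_{H^2}\le\Lambda K\|\nabla u\|,\qquad
\|\nabla v\|_\infty+\|\nabla z_0\|_\infty\le\Lambda K^{d/2}\|\nabla u\| .
\end{gathered}
\end{equation}
Let $\mathcal E=\frac12\int\phi|w|^2$. Apply It\^o's formula with $\pi_mu$ in
place of $u$ and let $m\to\infty$. This is legitimate because $Q\Phi Q$ is bounded
on $H$ and on $V$, and the drift is in $L^2(0,T;V')$. We find
\begin{gather*}
d\mathcal E=\Big(\frac12\int\partial_t\phi\,|w|^2+\mathcal I
-\nu\la\nabla u,\nabla z\ra-\la Ju\cdot\nabla u,z\ra\Big)dt
-\sum_\alpha\la B_\alpha u,z\ra\,dW^\alpha,\\
\mathcal I=\frac12\sum_\alpha\Big(\int\phi|QB_\alpha u|^2
-\la B_\alpha u,B_\alpha z\ra\Big).
\end{gather*}
Below, $\approx$ means equality up to $\Lambda K^{-1}\|\nabla u\|^2$. Recall that
$K/N=K^{-1}$.

\emph{Step 1: the It\^o term.} By Lemma \ref{lem:noise}(a) and (b) with $m=2K$,
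\[
\sum_\alpha\int\phi|QB_\alpha u|^2\approx\sum_\alpha\la\phi B_\alpha u,B_\alpha u\ra .
\]
Since $z=\Phi w-z_0$, the commutator bound in (a) gives
\[
\sum_\alpha\la B_\alpha u,B_\alpha z\ra\approx
\sum_\alpha\la\phi B_\alpha w-B_\alpha z_0,B_\alpha u\ra .
\]
Subtract, and use $u-w=v$, Lemma \ref{lem:noise}(c) and \eqref{basic}:
\[
\mathcal I\approx\frac12\sum_\alpha\la\phi B_\alpha v+B_\alpha z_0,B_\alpha u\ra
\approx\int\kappa\,(\phi\,\cD v+\cD z_0):\cD u .
\]
The operator $\cD$ commutes with $P$, and $[\cD,\phi]$ is bounded on $L^2$ by
$\Lambda$. Since $z_0=P(\phi w+r)$, \eqref{c3} and \eqref{basic} show that
$\|\cD z_0-\phi P\cD w\|\le\Lambda K^{-1}\|\nabla u\|$. Now
$v+Pw=(I-Q^2)u=R^2u$. Using \eqref{c3} again,
\[
\mathcal I\approx\int\phi\kappa\,R^2\cD u:\cD u\approx\int\phi\kappa\,|R\cD u|^2 .
\]

\emph{Step 2: the viscous term.} We have
$\la\nabla u,\nabla z\ra=2\la Dw,D(\phi w+r)\ra\approx2\int\phi|Dw|^2$. Also
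$\|Dw-QDu'\|=\|QDGu\|\le\Lambda K^{-1}\|\nabla u\|$. By $R^2+Q^2=I$ and
\eqref{c3},
\[
\nu\la\nabla u,\nabla z\ra\approx2\nu\int\phi|QDu'|^2
\approx2\nu\int\phi\big(|Du'|^2-|RDu'|^2\big)\le\int\phi\,\eps .
\]

\emph{Step 3: the convective term.} Since $Ju$ is divergence free,
\[
\la Ju\cdot\nabla u,z\ra=\la Ju\cdot\nabla v,z\ra
-\frac12\int|w|^2Ju\cdot\nabla\phi+\la Ju\cdot\nabla w,r-z_0\ra .
\]
We use H\"older's inequality with exponents $6,3,2$ in each term. We have
$\|Ju\|_6+\|w\|_3\le C\|\nabla u\|$, uniformly in $\eta$. From
$H^{1/2}\subset L^3$ we get $\|\nabla v\|_3\le CK^{1/2}\|\nabla u\|$ and
$\|r-z_0\|_3\le\Lambda K^{1/2}\|w\|$. Therefore
\[
|\la Ju\cdot\nabla u,z\ra|\le\Lambda K^{1/2}\|w\|\,\|\nabla u\|^2 .
\]

\emph{Step 4: the martingale.} By skew-symmetry,
\[
\la B_\alpha u,z\ra=\frac12\la[\Phi,B_\alpha]w,w\ra-\la B_\alpha w,z_0\ra
-\la B_\alpha z,v\ra .
\]
Lemma \ref{lem:noise}(a),(b) and \eqref{basic} give
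\[
q^2:=\sum_\alpha\la B_\alpha u,z\ra^2
\le\Lambda\|w\|^4+\Lambda(K/N)^d\|w\|^2\|\nabla u\|^2
\le\Lambda K^{-2}\|w\|^2\|\nabla u\|^2 .
\]

\emph{Step 5: truncation.} The bound of Step 3 is useful only when $w$ is small,
so we truncate $\mathcal E$. Let $\gamma=\Lambda_0K^{-3/2}$. Choose
$F\in C^2([0,\infty))$ with $F(0)=0$, $0\le F'\le1$, $|F''|\le2/\gamma$, $F'=1$ on
$[0,\gamma]$ and $F'=0$ on $[2\gamma,\infty)$. Then $0\le F\le2\gamma$, and
$F'(\mathcal E_t)=1$ for $t\in\mathcal T$. When $\mathcal E\le2\gamma$ we have
$\|w\|^2\le4\Lambda_0\gamma$, so that $K^{1/2}\|w\|\le\Lambda K^{-1/4}$ and
$|F''(\mathcal E)|q^2\le\Lambda K^{-2}\|\nabla u\|^2$. It\^o's formula for
$F(\mathcal E)$ and Steps 1--4 yield
\begin{align*}
2\gamma\ge F(\mathcal E_T)-F(\mathcal E_0)\ge{}&
\int_0^TF'(\mathcal E)\int\phi\big(\kappa|R\cD u|^2-\eps\big)\,dt
-\Lambda K^{-3/2}\int_0^T\|\partial_t\phi\|_\infty dt\\
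&-\Lambda K^{-1/4}\int_0^T\|\nabla u\|^2dt+Z_T ,
\end{align*}
where $Z$ is a martingale with
$\E Z_T^2\le\E\int_0^Tq^2dt\le\Lambda K^{-2}$. Since
$\mathbf 1_{\mathcal T}\le F'(\mathcal E)\le1$, the first integral is at least
$\iint\phi(\kappa|X|^2-\eps)$. Hence
$\mathcal R_2(\phi)\le\Lambda K^{-1/4}+|Z_T|$.
\end{proof}

We now use the law \eqref{law}. A suitable weight cancels the factor $\kappa$ in
the production and gives a bound on the strain which does not degenerate with
$\kappa$ or $\nu$.

\begin{lemma}\label{lem:key}
Let $\varphi\in C^\infty([0,T]\times\T^d)$ be positive. Then
$\phi=G(\varphi\,y^{-1/3})$ is admissible, and
\[
\ell^{4/3}\iint\big(G\varphi^{3/4}\big)^{4/3}|X|^2\le\iint\varphi\,y^{2/3}
+C\delta^{1/3}+\mathcal R_2(\phi),
\]
where $C$ depends only on $\varphi$, $T$ and $\|u_0\|$.
\end{lemma}

\begin{proof}
Admissibility follows from Lemma \ref{lem:y}. H\"older's inequality for the
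positive kernel of $G$ gives
\[
G\varphi^{3/4}=G\big((\varphi y^{-1/3})^{3/4}y^{1/4}\big)\le\phi^{3/4}(Gy)^{1/4},
\]
that is, $\phi\kappa\ge\ell^{4/3}(G\varphi^{3/4})^{4/3}$. On the other hand, $G$
is self-adjoint and $G\eps\le\delta\partial_ty+y$. Therefore
\[
\iint\phi\,\eps=\iint\varphi\,y^{-1/3}G\eps\le\iint\varphi\,y^{2/3}
+\frac{3\delta}2\int\varphi_T\,y_T^{2/3}
-\frac{3\delta}2\iint\partial_t\varphi\;y^{2/3}.
\]
By \eqref{ymass}, both $\delta\int y_T$ and $\iint y$ are bounded by a constant.
By Jensen's inequality the last two terms are at most $C\delta^{1/3}$.
\end{proof}

\subsection{Compactness}

Let $b$ be the largest exponent among the quantities $\Lambda$ in \eqref{bad},
\eqref{XD}, Lemma \ref{lem:R1} and Proposition \ref{prop:eq}, the last one being
applied to $\phi=1$ and to the weights of Lemma \ref{lem:key}. We set
$\rho=1/(16b)$. Under the assumptions of Theorem \ref{main}, all these error bounds
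tend to zero.

Fix a countable set $\mathcal F$ of smooth positive functions on
$[0,T]\times\T^d$ which contains $1$ and whose uniform closure contains every
nonnegative continuous function. Consider a sequence of paths $u^n$ satisfying
\eqref{energy}, with parameters as in Theorem \ref{main}. We call it \emph{good}
if
\[
\mathcal R_1^n(\psi)\to0,\qquad\mathcal R_2^n(1)\to0,\qquad
\mathcal R_2^n\big(G_n(\varphi\,(y^n)^{-1/3})\big)\to0
\]
for all $\psi$ in a real Fourier basis of $H$ and all $\varphi\in\mathcal F$.
These quantities are functionals of the path, and the study of good sequences is
deterministic. Put $Y_n=\iint\eps^n\le\frac12\|u_0\|^2$.

\begin{lemma}\label{lem:comp}
A good sequence has a subsequence along which $u^n\to U$ in $\mathcal X$ and,
weakly in space-time,
\[
X^n\rightharpoonup\cS U\ \text{ in }L^2,\qquad
\kappa^nX^n\rightharpoonup\Sigma\ \text{ in }L^{3/2},\qquad
(y^n)^{2/3}\rightharpoonup\mu\ \text{ in }L^{3/2}.
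\]
The pair $(U,\Sigma)$ satisfies \eqref{limweak}. Moreover
\begin{equation}\label{two}
\iint y^n\le Y_n+o(1),\qquad\ell^{-1}\iint|\kappa^nX^n|^{3/2}\le Y_n+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The first bound in \eqref{two} follows from \eqref{ymass}. For the second, use
\[
\iint|\kappa^nX^n|^{3/2}\le\Big(\iint\kappa^n|X^n|^2\Big)^{3/4}
\Big(\iint(\kappa^n)^3\Big)^{1/4},
\]
together with $\iint\kappa^n|X^n|^2\le Y_n+\mathcal R_2^n(1)$ and
$\iint(\kappa^n)^3=\ell^4\iint y^n$. Lemma \ref{lem:key} with $\varphi=1$ shows
that $X^n$ is bounded in $L^2$. So the three weak limits exist along a
subsequence.

Since $\mathcal R^n_1(\psi)\to0$ and $\kappa^nX^n$ is bounded in $L^{3/2}$, each
Fourier coefficient of $u^n$ is the sum of a term from an equicontinuous family
and a term tending to zero uniformly. By the Arzel\`a--Ascoli theorem and
$\|u^n_t\|\le\|u_0\|$, a subsequence converges in $C([0,T];H^{-1})$ to some
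$U\in L^\infty(0,T;H)$. Next,
$\|(I-\pi_m)u\|^2\le m^{-2}\|\nabla Ru\|^2+\|Qu\|^2$ and
$\|\nabla Ru\|\le\|R\cD u\|$. Hence
\[
\int_0^T\|(I-\pi_m)u^n\|^2dt\le m^{-2}\iint|X^n|^2+TK_n^{-3/2}
+\|u_0\|^2\,\big|[0,T]\setminus\mathcal T_n\big| .
\]
By \eqref{bad} the upper limit in $n$ is $O(m^{-2})$. Thus $u^n\to U$ also in
$L^2(0,T;H)$.

On smooth test fields $\cD_n$ and its adjoint converge uniformly to $\cS$ and its
adjoint. With \eqref{XD}, this identifies the weak limit of $X^n$ as $\cS U$.
Finally $J_nu^n\to U$ in $L^2(0,T;H)$, and $\mathcal R^n_1(\psi)\to0$ gives
\eqref{limweak} for basis elements $\psi$. The general case follows by density.
\end{proof}

\subsection{Passage to the limit}

We first recall the classical energy identity and uniqueness argument for the
limit equation \cite{Lad,Lio}.

\begin{lemma}\label{lem:uniq}
Let $U\in L^\infty(0,T;H)\cap L^3(0,T;W^{1,3})$ satisfy \eqref{limweak} with some
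$\Sigma\in L^{3/2}((0,T)\times\T^d)$. Then $U\in C([0,T];H)$ and, for all $t$,
\begin{equation}\label{limenergy}
\frac12\|U_t\|^2+\int_0^t\big(\nu_*\|\nabla U\|^2+\la\Sigma,\cS U\ra\big)ds
=\frac12\|u_0\|^2 .
\end{equation}
If $\nu_*>0$, then $\mathcal U$ has at most one element.
\end{lemma}

\begin{proof}
The fields $U\otimes U$, $\nabla U$ and $\Sigma$ lie in $L^{3/2}$, so
$\partial_tU$ lies in the dual of $L^3(0,T;H\cap W^{1,3})$. The usual chain rule
gives continuity and \eqref{limenergy}. If $w$ is the difference of
$U,\tilde U\in\mathcal U$, the same chain rule and the monotonicity of
$M\mapsto|M|M$ give
\[
\frac12\frac d{dt}\|w\|^2+\nu_*\|\nabla w\|^2\le\|\nabla U\|_3\|w\|_3^2
\le C\|\nabla U\|_3\|w\|\|\nabla w\| .
\]
For $\nu_*>0$, Young's and Gr\"onwall's inequalities imply $w=0$.
\end{proof}

\begin{proposition}\label{prop:id}
In Lemma \ref{lem:comp} one has $U\in\mathcal U$. Along the subsequence,
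$\bar\eps^{\,n}\to\ell^2|\cS U|^3$ in $L^1$ and $\kappa^n\to\ell^2|\cS U|$ in
$L^3$ of $(0,T)\times\T^d$.
\end{proposition}

\begin{proof}
We may assume that $Y_n\to Y$. Let $n\to\infty$ in Lemma \ref{lem:key}. Since
$(G_n\varphi^{3/4})^{4/3}\to\varphi$ uniformly, weak lower semicontinuity gives
$\ell^{4/3}\iint\varphi|\cS U|^2\le\iint\varphi\mu$ for all
$\varphi\in\mathcal F$. Hence $\ell^{4/3}|\cS U|^2\le\mu$ almost everywhere. By
\eqref{two},
\begin{equation}\label{chain}
\ell^2\iint|\cS U|^3\le\iint\mu^{3/2}\le\liminf_n\iint y^n
\le\limsup_n\iint y^n\le Y ,
\end{equation}
and also $\ell^{-1}\iint|\Sigma|^{3/2}\le Y$. In particular $DU\in L^3$. Since
$\Delta U=2\dv DU$, the Calder\'on--Zygmund inequality gives
$U\in L^3(0,T;W^{1,3})$, and Lemma \ref{lem:uniq} applies.

By \eqref{energy} and \eqref{split},
\[
Y_n\le\frac12\|u_0\|^2-\frac12\|u^n_T\|^2-\nu_n\int_0^T\|\nabla G_nu^n\|^2dt .
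\]
We have $u^n_T\rightharpoonup U_T$ in $H$ and $G_nu^n\to U$ in $L^2(0,T;H)$. Lower
semicontinuity and \eqref{limenergy} give $Y\le\iint\Sigma:\cS U$. Altogether,
\[
\iint\Big(\frac{\ell^2}3|\cS U|^3+\frac2{3\ell}|\Sigma|^{3/2}\Big)\le Y
\le\iint\Sigma:\cS U .
\]
By Young's inequality the integrand on the left is pointwise at least
$\Sigma:\cS U$, with equality only where $\Sigma=\ell^2|\cS U|\,\cS U$. So this
relation holds almost everywhere, and $U\in\mathcal U$.

It follows that $Y=\ell^2\iint|\cS U|^3$, so all the inequalities in \eqref{chain}
are equalities. Thus $\mu=\ell^{4/3}|\cS U|^2$, and $(y^n)^{2/3}$ converges to
$\mu$ weakly and with convergence of the $L^{3/2}$ norms. By uniform convexity it
converges strongly. Therefore $y^n$, and then $\bar\eps^{\,n}=G_ny^n$, converge to
$\ell^2|\cS U|^3$ in $L^1$. The claim on $\kappa^n$ follows from \eqref{law} and
$|s^{1/3}-t^{1/3}|^3\le|s-t|$.
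\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The statement concerns only the laws of the solutions. If $u^n$ is a weak
solution, put $\tilde u^n=u^n$. Suppose that $u^n$ is a Leray solution. The maps
$\eps\mapsto\bar\eps\in L^1$ and $\eps\mapsto\kappa\in L^3$ are continuous on
$\mathfrak M$, as seen in the proof of Theorem \ref{thm:ex}. By Skorokhod's theorem
we can therefore couple $u^n$ with a copy $\tilde u^n$ of a weak solution with
$0<\tilde\eta_n\le1/n$ in such a way that, with probability at least $1-1/n$,
\begin{equation}\label{couple}
\|u^n-\tilde u^n\|_{\mathcal X}+\|\kappa^n-\tilde\kappa^n\|_{L^3}
+\|\bar\eps^{\,n}-\tilde{\bar\eps}^{\,n}\|_{L^1}\le1/n .
\end{equation}
We place all these pairs on a product space.

By Lemma \ref{lem:R1} and Proposition \ref{prop:eq}, every subsequence has a
further subsequence along which, almost surely, $(\tilde u^n)$ is good and the left
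side of \eqref{couple} tends to zero. It is enough to show that the infimum in the
theorem tends to zero almost surely along it. Fix a sample point and an arbitrary
further subsequence. By Lemma \ref{lem:comp} and Proposition \ref{prop:id}, after
one more extraction there is $U\in\mathcal U$ such that $u^n\to U$ in $\mathcal X$
and the two integrals in the theorem tend to zero. We may also assume that
$\|u^n_s\|\to\|U_s\|$ for a.e.\ $s$.

It remains to prove uniform convergence in $H$. Let $t_n\to t$, so that
$u^n_{t_n}\rightharpoonup U_t$ in $H$. Property \eqref{mono} holds for both kinds
of solutions. It gives $\limsup_n\|u^n_{t_n}\|\le\|U_s\|$ for $s=0$ and for a.e.\
$s<t$. Since $U\in C([0,T];H)$, we obtain $\limsup_n\|u^n_{t_n}\|\le\|U_t\|$.
Hence $u^n_{t_n}\to U_t$ strongly, and $\sup_t\|u^n_t-U_t\|\to0$.

The argument shows in particular that $\mathcal U$ is not empty. The last
assertion then follows from Lemma \ref{lem:uniq}.
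\end{proof}

\begin{remark}
Other exponents in \eqref{law} give Ladyzhenskaya's models. Let $p\ge3$ and
$\kappa=\bar\eps^{\,\sigma}$ with $\sigma=1-2/p$. Nothing changes up to Proposition
\ref{prop:eq}. In Lemma \ref{lem:key} take $\phi=G(\varphi y^{-\sigma})$, for which
$\phi\kappa\ge(G\varphi^{1/(1+\sigma)})^{1+\sigma}$. Let $\mu$ be the weak limit of
$(y^n)^{2/p}$ in $L^{p/2}$, and replace the conjugate exponents $3,3/2$ by
$p,p/(p-1)$. The proof then gives $\Sigma=|\cS U|^{p-2}\cS U$. Within this family,
Smagorinsky's exponent $p=3$ corresponds exactly to Kolmogorov's exponent $1/3$.
\end{remark}

We end with a decay law which does not involve the molecular viscosity.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, for every $h>0$,
\[
\mathbb P\Big(\|u^n_t\|\le\frac{\|u_0\|}{1+\ell^2\|u_0\|\,t}+h
\ \text{ for all }t\le T\Big)\longrightarrow1 .
\]
In particular, if $u_0\ne0$, a fixed positive fraction of the initial energy is
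dissipated by time $T$ with probability tending to one, even when $\nu_n\to0$.
\end{corollary}

\begin{proof}
For $U\in\mathcal U$ we have
$\|\cS U\|_3\ge\|\cS U\|\ge\|\nabla U\|\ge\|U\|$. By \eqref{limenergy},
$\frac12\frac d{dt}\|U\|^2\le-\ell^2\|U\|^3$. Integrate this inequality and apply
Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agr24} A. Agresti. On anomalous dissipation induced by transport noise.
arXiv:2405.03525.

\bibitem{Agr26} A. Agresti. On the absence of blow-up in the 3D Navier--Stokes
equations with transport noise. arXiv:2607.15140.

\bibitem{BIL} L. C. Berselli, T. Iliescu, W. J. Layton. \emph{Mathematics of Large
Eddy Simulation of Turbulent Flows}. Springer, 2006.

\bibitem{BE} H. Brezis, I. Ekeland. Un principe variationnel associ\'e \`a
certaines \'equations paraboliques. \emph{C. R. Acad. Sci. Paris S\'er. A} 282
(1976).

\bibitem{DGT} A. Debussche, N. Glatt-Holtz, R. Temam. Local martingale and
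pathwise solutions for an abstract fluids model. \emph{Physica D} 240 (2011).

\bibitem{DH} A. Debussche, M. Hofmanov\'a. Fluctuation dynamics in randomly
advected Navier--Stokes equations below critical scaling. arXiv:2607.16132.

\bibitem{DP} A. Debussche, U. Pappalettera. Second order perturbation theory of
two-scale systems in fluid dynamics. arXiv:2206.07775.

\bibitem{DR} J. Duchon, R. Robert. Inertial energy dissipation for weak solutions
of incompressible Euler and Navier--Stokes equations. \emph{Nonlinearity} 13
(2000).

\bibitem{FGL21} F. Flandoli, L. Galeati, D. Luo. Scaling limit of stochastic 2D
Euler equations with transport noises to the deterministic Navier--Stokes
equations. \emph{J. Evol. Equ.} 21 (2021).

\bibitem{FGL22} F. Flandoli, L. Galeati, D. Luo. Eddy heat exchange at the
boundary under white noise turbulence. \emph{Phil. Trans. R. Soc. A} 380 (2022).

\bibitem{FL21} F. Flandoli, D. Luo. High mode transport noise improves vorticity
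blow-up control in 3D Navier--Stokes equations. \emph{Probab. Theory Related
Fields} 180 (2021).

\bibitem{FLL} F. Flandoli, D. Luo, E. Luongo. 2D Smagorinsky type large eddy
models as limits of stochastic PDEs. arXiv:2302.13614.

\bibitem{Gal} L. Galeati. On the convergence of stochastic transport equations to
a deterministic parabolic one. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 8
(2020).

\bibitem{HPZZ} M. Hofmanov\'a, U. Pappalettera, R. Zhu, X. Zhu. Anomalous and
total dissipation due to advection by solutions of randomly forced Navier--Stokes
equations. arXiv:2305.08090.

\bibitem{Kol} A. N. Kolmogorov. A refinement of previous hypotheses concerning the
local structure of turbulence in a viscous incompressible fluid at high Reynolds
number. \emph{J. Fluid Mech.} 13 (1962).

\bibitem{Lad} O. A. Ladyzhenskaya. New equations for the description of the
motions of viscous incompressible fluids, and global solvability for their
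boundary value problems. \emph{Trudy Mat. Inst. Steklov.} 102 (1967).

\bibitem{Lil} D. K. Lilly. The representation of small-scale turbulence in
numerical simulation experiments. \emph{Proc. IBM Scientific Computing Symposium
on Environmental Sciences}, 1967.

\bibitem{Lio} J.-L. Lions. \emph{Quelques m\'ethodes de r\'esolution des
probl\`emes aux limites non lin\'eaires}. Dunod, 1969.

\bibitem{LR} W. Liu, M. R\"ockner. \emph{Stochastic Partial Differential
Equations: An Introduction}. Springer, 2015.

\bibitem{Luo} D. Luo. Enhanced dissipation for stochastic Navier--Stokes equations
with transport noise. arXiv:2111.12931.

\bibitem{Ric} L. F. Richardson. Atmospheric diffusion shown on a
distance-neighbour graph. \emph{Proc. Roy. Soc. London A} 110 (1926).

\bibitem{Sim} J. Simon. Compact sets in the space $L^p(0,T;B)$. \emph{Ann. Mat.
Pura Appl.} 146 (1987).

\bibitem{Sma} J. Smagorinsky. General circulation experiments with the primitive
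equations. \emph{Mon. Weather Rev.} 91 (1963).

\bibitem{YO} V. Yakhot, S. A. Orszag. Renormalization group analysis of
turbulence. I. Basic theory. \emph{J. Sci. Comput.} 1 (1986).

\end{thebibliography}

\end{document}
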